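\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cz}{\mathcal{C}_0^1(\bar\Omega)}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Non-negative solutions by direct continuation]
{Non-negative solutions of a sublinear elliptic problem by direct continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'opez-G\'omez, Rabinowitz and Zanolin proved that, for $0<p<1$ and $a>0$, the problem
$$
\left\{\begin{array}{ll}
-\Delta u=\lambda u-a(x)|u|^{p-1}u & \quad\hbox{in }\Omega,\\
u=0 & \quad\hbox{on }\partial\Omega,
\end{array}\right.
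$$
has a component of non-negative solutions which bifurcates from infinity at the principal eigenvalue $\sigma_1$ and covers every $\lambda>\sigma_1$. This note gives a short proof of that theorem. Once the amplitude of $u$ is eliminated, the problem becomes a single compact equation, $w=(\lambda-\sigma_1)G(w)$. Its solutions are bounded for bounded $\lambda$, and non-negativity is automatic. No regularization, limit process or bifurcation theorem is used. The topology involved reduces to Schauder's fixed point theorem and a separation lemma.
\end{abstract}

\subjclass[2010]{35B09, 35B32, 35J61, 47H10}
\keywords{Non-negative solutions. Strong absorption. Bifurcation from infinity. Leray--Schauder continuation.}

\maketitle

\section{Introduction}

\noindent This note is concerned with the Dirichlet problem
\begin{equation}\label{1.1}
\left\{\begin{array}{ll}
-\Delta u=\lambda u-a(x)|u|^{p-1}u & \quad\hbox{in }\Omega,\\
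u=0 & \quad\hbox{on }\partial\Omega,
\end{array}\right.
\end{equation}
in a smooth bounded domain $\Omega\subset\R^N$, $N\geq1$. The exponent satisfies $0<p<1$, and $a$ is a H\"older continuous function on $\bar\Omega$ with
\begin{equation}\label{1.2}
a_L:=\min_{\bar\Omega}a>0.
\end{equation}
Solutions are pairs $(\lambda,u)\in\R\times\mathcal{C}^2(\bar\Omega)$. Sets of solutions carry the topology of $\R\times\Cz$, where $\Cz$ is the space of $\mathcal{C}^1(\bar\Omega)$ functions vanishing on $\partial\Omega$, with norm $\|\cdot\|$. The non-negative functions of this space form a cone $\bar P$. Its interior, $P$, consists of the functions that are positive in $\Omega$ and have negative outward normal derivative on $\partial\Omega$. The principal Dirichlet eigenvalue of $-\Delta$ is denoted by $\sigma_1$, and $\varphi\in P$ is its eigenfunction with $\int_\Omega\varphi^2=1$.

Since $u^p$ is not Lipschitz at $0$, the strong maximum principle is not available for \eqref{1.1}, and a branch of solutions that starts in $P$ can leave it. In spite of this, L\'opez-G\'omez, Rabinowitz and Zanolin \cite[Th.~2.1]{LRZ} showed that a component of non-negative solutions emanates from the point $(\sigma_1,\infty)$ and projects onto the whole half-line $\lambda>\sigma_1$. They replace $u^p$ by $(\varepsilon+u)^{p-1}u$ and apply the global bifurcation theory of \cite{Rab71} for each $\varepsilon>0$. After the inversion $u\mapsto u/\|u\|^2$ of \cite{Rab73}, they bound the resulting branches from above and below uniformly in $\varepsilon$. They then let $\varepsilon\downarrow0$, check that the limits solve the equation across their zero sets, and recover connectedness by a separation argument.

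Our goal is to prove the same theorem directly. Testing \eqref{1.1} with $\varphi$ shows that a solution $u\gneq0$ satisfies $(\lambda-\sigma_1)\int_\Omega u\varphi=\int_\Omega au^p\varphi$, and hence
\begin{equation}\label{1.3}
-\Delta u-\sigma_1u=(\lambda-\sigma_1)
\left(u-\frac{\int_\Omega u\varphi}{\int_\Omega au^p\varphi}\,au^p\right).
\end{equation}
The proof rests on three features of this equation.
\begin{itemize}
\item It is homogeneous of degree one, so one may impose $\int_\Omega u\varphi=1$. This discards the trivial solutions and turns $(\sigma_1,\infty)$ into the finite point $(\sigma_1,\varphi)$.
\item Its right hand side is orthogonal to $\varphi$ for every $u$. Thus $-\Delta-\sigma_1$ can be inverted, and no bifurcation equation is left over.
\item If $u$ is replaced by its positive part on the right hand side, every normalized solution is non-negative.
\end{itemize}
What remains is an equation $w=(\lambda-\sigma_1)G(w)$, to which the most basic form of the Leray--Schauder continuation theorem applies.

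The closest earlier work, apart from \cite{LRZ}, is that of D\'iaz, Hern\'andez and Il'yasov \cite{DHI15} on constant $a$. They obtained a non-negative solution for each $\lambda>\sigma_1$ on the Nehari manifold, proved uniqueness of the positive solutions near $(\sigma_1,\infty)$, and sketched how asymptotic bifurcation theory yields an unbounded continuum of non-negative solutions. See also Porretta \cite{Po}, and D\'iaz and Hern\'andez \cite{DH99,DH15}, who treat the one-dimensional case and describe earlier topological results of Dias and Hern\'andez. For weights that vanish or change sign, see \cite{DHI26} and its references.

The devices combined here are classical when taken separately. Splitting along $\varphi$ and following a continuum of solutions of the projected equation comes from resonance theory \cite{AAM}. Removing the amplitude by homogeneity is the idea of the fibering method \cite{DP}, in which the test function is $u$ rather than $\varphi$. Modifying a nonlinearity for $u<0$ in order to force a sign is standard (see, e.g., \cite{AH}), and so is joining continua at a parameter where the solution is unique. We have not found the reduction of the theorem to \eqref{1.3} in the literature.

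Section 2 contains the statement and the proof. Section 3 derives the continuation lemma from Schauder's theorem and comments on the scope of the result.

\section{The component of non-negative solutions of \eqref{1.1}}

\noindent Let $\mathscr{S}$ be the set of solutions of \eqref{1.1} with $u\in\bar P\setminus\{0\}$, and let $\mathcal{P}_\lambda(\lambda,u):=\lambda$. We write $(\sigma_1,+\infty)$ for the interval and $(\sigma_1,\infty)$ for the point at infinity over $\lambda=\sigma_1$.

\begin{theorem}\label{th2.1}
Assume \eqref{1.2}. Then the set of non-negative solutions of \eqref{1.1} has a component $\mathscr{D}^+$ with the following properties:
\begin{enumerate}
\item[{\rm (i)}] $\mathscr{D}^+$ is closed in $\R\times\Cz$ and is contained in $\R\times(\bar P\setminus\{0\})$.
\item[{\rm (ii)}] $\mathcal{P}_\lambda(\mathscr{D}^+)=(\sigma_1,+\infty)$, and $\|u\|\to\infty$ as $\lambda\downarrow\sigma_1$ along $\mathscr{D}^+$. In particular, $\mathscr{D}^+$ accumulates at $(\sigma_1,\infty)$.
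\item[{\rm (iii)}] There is $\delta>0$ such that every $(\lambda,u)\in\mathscr{S}$ with $\lambda\leq\sigma_1+\delta$ has $u\in P$, is uniquely determined by $\lambda$, and lies on $\mathscr{D}^+$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Th.~2.1]{LRZ}. The neighborhood $\hat O$ of $(\sigma_1,\infty)$ required there, in which non-negative solutions belong to $P$, can be taken to be $\{|\lambda-\sigma_1|<\delta,\ \|u\|>1\}$. The uniqueness in (iii) is not part of that statement.
\end{remark}

Set
$$
\av{f}:=\int_\Omega f\varphi,\qquad X:=\{w\in\Cz:\av{w}=0\}.
$$
Two facts of linear theory will be used (see \cite[Chs.~6, 8, 9]{GT}). First, the multiples of $\varphi$ are the only $z\in H_0^1(\Omega)$ with $\int_\Omega|\nabla z|^2=\sigma_1\int_\Omega z^2$. Second, the Dirichlet inverse $(-\Delta)^{-1}$ sends H\"older continuous functions into $\mathcal{C}^2(\bar\Omega)$, and sends $\mathcal{C}(\bar\Omega)$ boundedly into $W^{2,q}(\Omega)$ for all $q<\infty$, hence compactly into $\Cz$.

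As $\sigma_1\av{(-\Delta)^{-1}f}=\av{f}$, the operator $I-\sigma_1(-\Delta)^{-1}$ maps $X$ into itself. It is injective there, hence invertible by the Fredholm alternative. So, for $f\in\mathcal{C}(\bar\Omega)$ with $\av{f}=0$, the equation $-\Delta w-\sigma_1w=f$ has a unique weak solution $w=Kf$ in $X$, and the linear operator $K$ is compact.

Write $v^\pm:=\max\{\pm v,0\}$. For $v\in\Cz$ with $v^+\not\equiv0$, define
$$
\kappa(v):=\frac{\av{v^+}}{\av{a\,(v^+)^p}}>0,\qquad
F(v):=v^+-\kappa(v)\,a\,(v^+)^p\in\mathcal{C}(\bar\Omega).
$$
Both maps are continuous, and
\begin{equation}\label{2.1}
\av{F(v)}=0,\qquad \kappa(cv)=c^{1-p}\kappa(v),\qquad F(cv)=cF(v)\qquad(c>0).
\end{equation}
Since $v^+\leq\|v\|_\infty^{1-p}(v^+)^p$, we also have
\begin{equation}\label{2.2}
a_L\,\kappa(v)\leq\|v\|_\infty^{1-p},\qquad\hbox{and hence}\qquad
\|F(v)\|_\infty\leq\Big(1+\frac{\|a\|_\infty}{a_L}\Big)\|v\|_\infty.
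\end{equation}
With $t$ in the role of $\lambda-\sigma_1$, the auxiliary problem is
\begin{equation}\label{2.3}
\left\{\begin{array}{ll}
-\Delta v-\sigma_1v=tF(v) & \quad\hbox{in }\Omega,\\
v=0 & \quad\hbox{on }\partial\Omega.
\end{array}\right.
\end{equation}
Its weak solutions $v\in\Cz$ with $\av{v}=1$ are exactly the functions $v=\varphi+w$, $w\in X$, such that
\begin{equation}\label{2.4}
w=tG(w),\qquad\hbox{where}\quad G(w):=KF(\varphi+w).
\end{equation}
The map $G:X\to X$ is defined everywhere, because $\av{\varphi+w}=1$ forces $(\varphi+w)^+\not\equiv0$. By \eqref{2.2} it is completely continuous, that is, continuous and with relatively compact image on each bounded set. Let $\mathscr{E}$ be the set of solutions $(t,w)\in[0,+\infty)\times X$ of \eqref{2.4}.

\begin{proposition}\label{pr2.1}
Assume \eqref{1.2} and write $v=\varphi+w$. Then:
\begin{enumerate}
\item[{\rm (a)}] If $(t,w)\in\mathscr{E}$, then $v\geq0$ and $v\in\mathcal{C}^2(\bar\Omega)$.
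\item[{\rm (b)}] The continuous map
$$
\Phi(t,w):=\Big(\sigma_1+t,\ \big(t\kappa(v)\big)^{-\frac1{1-p}}\,v\Big)
$$
sends $\mathscr{E}\cap\{t>0\}$ onto $\mathscr{S}$, and
\begin{equation}\label{2.5}
(\lambda-\sigma_1)\|u\|_\infty^{1-p}\geq a_L\qquad\hbox{for all }(\lambda,u)\in\mathscr{S}.
\end{equation}
\item[{\rm (c)}] For every $\beta>0$, the set $\mathscr{E}\cap\{t\leq\beta\}$ is bounded.
\item[{\rm (d)}] There is $\delta>0$ such that, for each $t\in[0,\delta]$, equation \eqref{2.4} has at most one solution, and for this solution $v\in P$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The function $F(v)$ vanishes wherever $v\leq0$. Testing \eqref{2.3} with $v^-$ therefore gives
$$
\int_\Omega|\nabla v^-|^2=\sigma_1\int_\Omega(v^-)^2,
$$
so $v^-$ is a multiple of $\varphi$. As $v$ is positive somewhere in $\Omega$, that multiple is zero. Moreover, $\sigma_1v+tF(v)$ is H\"older continuous, so $v\in\mathcal{C}^2(\bar\Omega)$.

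\smallskip
(b) If $u\gneq0$ and $t\kappa(u)=1$, then $tF(u)=tu-au^p$. For such $u$, problem \eqref{2.3} is the same as \eqref{1.1} with $\lambda=\sigma_1+t$. Now let $(t,w)\in\mathscr{E}$ with $t>0$, and let $(\lambda,u)=\Phi(t,w)$. By \eqref{2.1}, $u$ solves \eqref{2.3} and is the only positive multiple of $v$ with $t\kappa(u)=1$. In view of (a), $(\lambda,u)\in\mathscr{S}$.

Conversely, let $(\lambda,u)\in\mathscr{S}$ and $t:=\lambda-\sigma_1$. Testing \eqref{1.1} with $\varphi$ gives $t\kappa(u)=1$. Thus $t>0$, and \eqref{2.5} follows from \eqref{2.2}. Furthermore $u$ solves \eqref{2.3}, and so does $v:=u/\av{u}$. Hence $(t,v-\varphi)$ lies in $\mathscr{E}$, and its image under $\Phi$ is $(\lambda,u)$.

\smallskip
(c) Suppose $(t_n,w_n)\in\mathscr{E}$, $t_n\leq\beta$ and $\|v_n\|\to\infty$. By homogeneity, $z_n:=v_n/\|v_n\|$ satisfies
$$
z_n=\frac{\varphi}{\|v_n\|}+t_nKF(z_n).
$$
By \eqref{2.2} and the compactness of $K$, a subsequence converges in $\Cz$ to some $z$ with $\|z\|=1$. But $z\geq0$ by (a), and $\av{z}=\lim1/\|v_n\|=0$. So $z=0$, a contradiction.

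\smallskip
(d) Since $\varphi/2$ lies in the open set $P$, there is $r>0$ such that $\varphi/2\pm w\in P$ for all $w$ in $B:=\{w\in X:\|w\|\leq r\}$. By scaling, $|w|\leq r^{-1}\|w\|\,\varphi/2$ for all $w\in X$. For $w\in B$ we have $v\in P$, $v\geq\varphi/2$, and
$$
F(v)=v-\frac{av^p}{\av{av^p}},\qquad \av{av^p}\geq\av{a(\varphi/2)^p}>0.
$$
For $w_1,w_2\in B$, the mean value theorem gives, at each point of $\Omega$,
$$
|v_1^p-v_2^p|\leq(\varphi/2)^{p-1}|w_1-w_2|\leq r^{-1}(\varphi/2)^p\,\|w_1-w_2\|.
$$
Consequently $G$ is Lipschitz on $B$, say with constant $\ell$. By (c), there is $M$ with $\|G(w)\|\leq M$ on $\mathscr{E}\cap\{t\leq1\}$. Choose $\delta\in(0,1)$ with $\delta M\leq r$ and $\delta\ell<1$. For $t\in[0,\delta]$, every solution of \eqref{2.4} lies in $B$, where $tG$ has Lipschitz constant less than $1$. This proves (d).
\end{proof}

The only topological tool is the following form of the continuation theorem of Leray and Schauder \cite{LS} (see also \cite{Br,Ma}). A proof is included in Section 3.

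\begin{lemma}\label{le2.1}
Let $X$ be a Banach space, $G:X\to X$ a completely continuous map, and $0\leq\alpha<\beta$. If the set $\{(t,w)\in[0,\beta]\times X:w=tG(w)\}$ is bounded, then it has a connected subset whose projection on the $t$-axis is $[\alpha,\beta]$.
\end{lemma}

\noindent\textbf{Proof of Theorem \ref{th2.1}:}
Take $\delta$ from Proposition \ref{pr2.1}(d). Whenever $0<\alpha<\delta<\beta$, part (c) and Lemma \ref{le2.1} give a connected subset of $\mathscr{E}$ with projection $[\alpha,\beta]$. By (d), all these sets pass through the same point at $t=\delta$. Their union is therefore connected, and its projection is $(0,+\infty)$. By (b), $\Phi$ carries this union to a connected subset of $\mathscr{S}$ with projection $(\sigma_1,+\infty)$. Let $\mathscr{D}^+$ be the component of the set of non-negative solutions that contains it.

The non-negative solutions are the pairs $(\lambda,u)\in\R\times\bar P$ with $u=(-\Delta)^{-1}(\lambda u-au^p)$. They form a closed set, so $\mathscr{D}^+$ is closed. The continuous function $(\lambda-\sigma_1)\|u\|_\infty^{1-p}$ vanishes when $u=0$ and is at least $a_L$ on $\mathscr{S}$. By connectedness, it is at least $a_L$ on all of $\mathscr{D}^+$. This yields (i) and (ii). Finally, (b) and (d) give the positivity and the uniqueness in (iii), and the unique solution lies on $\mathscr{D}^+$ by (ii). \hfill$\Box$

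\section{Final comments}

\noindent Lemma \ref{le2.1} is usually obtained from degree theory, but Schauder's theorem is enough. The argument below combines Schaefer's retraction \cite{Sch} with the device used by Solan and Solan \cite{SS} to prove Browder's theorem. It relies on the separation lemma \cite[(9.3), p.~12]{Why}: if no component of a compact metric space meets both of two disjoint closed sets, then the space is the union of two disjoint compact sets, one containing each of them.

\medskip
\noindent\textbf{Proof of Lemma \ref{le2.1}:}
Choose $R>0$ such that $\|w\|<R$ whenever $w=tG(w)$ and $0\leq t\leq\beta$. Let $\rho$ be the radial retraction of $X$ onto the closed ball $B_R$. The set $S$ of solutions with $\alpha\leq t\leq\beta$ is compact. If the lemma fails, no component of $S$ meets both $\{t=\alpha\}$ and $\{t=\beta\}$. Then $S$ is the union of disjoint compact sets, possibly empty,
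$$
S_\alpha\supset S\cap\{t=\alpha\},\qquad S_\beta\supset S\cap\{t=\beta\}.
$$
Take a continuous $\theta:[\alpha,\beta]\times B_R\to[\alpha,\beta]$ equal to $\beta$ on $S_\alpha$ and to $\alpha$ on $S_\beta$. By Schauder's theorem, the compact map
$$
(t,w)\mapsto\big(\theta(t,w),\,\rho(tG(w))\big)
$$
has a fixed point $(t,w)\in[\alpha,\beta]\times B_R$. Then $w=\tau tG(w)$ for some $\tau\in(0,1]$, so $\|w\|<R$. Hence $\rho$ does not move $tG(w)$, and $(t,w)\in S$. If $(t,w)\in S_\alpha$, then $t=\theta(t,w)=\beta$, which puts $(t,w)$ in $S_\beta$. This is impossible, and the other case is symmetric. \hfill$\Box$

\medskip
The Lipschitz estimate in Proposition \ref{pr2.1}(d) serves only to give uniqueness near $\sigma_1$, which makes $\mathscr{D}^+$ connected without passing through the point $(\sigma_1,\infty)$. If that point is adjoined to the set of solutions, as happens under the inversion used in \cite{LRZ}, connectedness needs no such estimate. One takes $\alpha=0$ in Lemma \ref{le2.1}, and all the connected sets obtained contain $(0,0)$.

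The cone $\bar P$ cannot be replaced by $P$ in Theorem \ref{th2.1}(i). For $N=1$ and constant $a$, the phase plane analysis of \cite[Sect.~3]{LRZ}, which is neither used nor repeated here, shows that $\mathscr{D}^+$ leaves $\R\times P$ at $\lambda=4\sigma_1/(1-p)^2$. The proof above is unaffected by this transition, since part (a) of Proposition \ref{pr2.1} does not depend on the zero set of $v$.

\end{document}
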